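\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\begin{document}

\title{SHAPE AND RATE OF TYPE-TWO BLOW-UP FOR CONVEX IMMERSED PLANE CURVES CONTRACTING WITH SLOW SPEED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all type-two singularities of convex immersed plane curves contracting with speed $\frac1\alpha k^\alpha$, $0<\alpha<1$, with no symmetry assumption. Each singularity is a finite chain of tips, and each tip converges smoothly, without passing to a subsequence, to a \textbf{translational self-similar solution}. We obtain the \textbf{exact blow-up rate} for $\alpha\ne1/2$, and the first two terms of its logarithm for $\alpha=1/2$.
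\end{abstract}

\section{Introduction.}

Take a smooth closed immersed plane curve with curvature $k>0$ and rotation index $m\ge1$, and move it inward with normal speed $k^\alpha/\alpha$, where $0<\alpha<1$. As a function of the tangent angle $x\in S^1_m=\R/2m\pi\mathbb Z$, the quantity $v=k^\alpha$ solves
\[
(\clubsuit)\qquad v_t=v^p(v_{xx}+v),\qquad v(\cdot,0)=v_0>0,\qquad p=1+\frac1\alpha>2 .
\]
The curve is closed exactly when $\int v_0^{1-p}e^{ix}dx=0$. We do not need this condition, and $v_0$ may be any smooth positive function on $S^1_m$. The solution blows up at a finite time $T$. With
\[
R(t)=[p(T-t)]^{-1/p},
\]
the blow-up is of \textbf{type one} if $v_{\max}/R$ is bounded, and of \textbf{type two} otherwise.

For $p=2$, Angenent \cite{ANG} related the two types to homothetic solutions and to the Grim Reaper, and Angenent and Vel\'azquez \cite{AV} found a $\log\log$ rate for certain symmetric curves. For embedded curves, Andrews \cite{AN1,AN2} showed that the blow-up is of type one when $p\le4$ and that the curve can degenerate when $p>4$.

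For immersed curves and $p>2$, Lin, Poon and Tsai \cite{LPT} proved that a type-one solution converges after rescaling to a homothetic one. In the type-two case they assumed that $v_0$ is even and decreasing on $(0,m\pi)$, and proved that $v/v_{\max}\to\Phi$ uniformly. Here $\Phi=\cos x$ on $[-\pi/2,\pi/2]$ and $\Phi=0$ elsewhere. They asked for the type-two rate.

Poon \cite{P} later gave upper and lower bounds on the rate for symmetric solutions. Anada, Ishiwata and Ushijima \cite{AIU1,AIU2} used travelling waves to obtain upper bounds for $2<p\le3$ under assumptions on the data. The special role of $p=3$, and correction factors of the kind found below, already appear in that line of work. Translating profiles for embedded anisotropic flows were obtained in \cite{PT}. For area-preserving flows, Ye and Wang \cite{YW} recently obtained them without symmetry, along a sequence of times.

Our aim is to remove all assumptions from the type-two theorem of \cite{LPT} and to answer the question on the rate. Let $\B$ be the closure of the set where $v\to\infty$. For a type-two solution, every component $I$ of $\B$ is an interval $[a,a+N\pi]$ with $N\in\mathbb N$ or, only if $p>4$, the whole circle (then $N=2m$). As $t\to T$,
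\[
\frac{v(x,t)}{\max_I v(\cdot,t)}\longrightarrow\sum_{j=1}^Nc_j\,\Phi\big(x-a-(j-\tfrac12)\pi\big),
\]
uniformly near $I$ and smoothly inside each bump. The constants $c_j>0$ do not otherwise depend on the solution (Theorems \ref{shape} and \ref{final}). The rate has three regimes.
\begin{itemize}
\item $2<p<3$. We have $\max_Iv\sim C_{p,N}\,R\,(\log R)^{\frac{p-2}{p(3-p)}}$ (Theorem \ref{low}).
\item $p=3$. We have $\log(\max_Iv/R)\sim C_N\sqrt{\log R}$. Here $C_1=\frac23|a_1'|^{3/2}$, where $a'_1$ is the first zero of $\mathrm{Ai}'$ (Theorem \ref{low}).
\item $p>3$. We have $\max_Iv\sim C(T-t)^{-\gamma}$. The exponent $\gamma\in(1/p,1/2)$ depends only on $p$ and $N$ if $I$ is an interval, and only on $p$ if $I$ is the circle (Theorem \ref{high}).
\end{itemize}
The symmetric solutions of \cite{LPT} have $N=1$.

Apart from standard parabolic theory, the proofs are self-contained. Some tools are borrowed. The functional $J$ in Section 3 is a form of the Firey entropy, and for $p=4$ we use it as in \L ojasiewicz--Simon theory \cite{S}. The local bounds and the barrier for fast diffusion are of the type introduced by Herrero and Pierre \cite{HP}. The divergent integral in Lemma \ref{grow} is also used in \cite{YW}.

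\section{Some basic estimates.}

Constants $c,C>0$ may depend on $v_0$ and $p$ but not on time, and $f\asymp g$ means $cg\le f\le Cg$. Put $\tau=\log R$, $u=v/R$ and $d=1/(p-2)$. Then $d\tau/dt=R^p$.

A function with $f''+f\ge0$ has two properties:
\begin{itemize}
\item[(T)] $f(x+\phi)\ge f(x)\cos\phi+f'(x)\sin\phi$ for $|\phi|\le\pi$;
\item[(I)] on an interval shorter than $\pi$, it lies below the solution of $g''+g=0$ with the same end values.
\end{itemize}
The function $\psi=v_t/v$ satisfies
\begin{equation}\label{psi}
\psi_t=v^{p-2}(v^2\psi_x)_x+p\psi^2 .
\end{equation}
So $\psi\ge-C$, and $e^{Ct}v$ increases in time. Since $v\ge\min v_0$, there is $M$ such that $\bar v=v+M\le Cv$ satisfies $\bar v_{xx}+\bar v\ge0$. We write $\bar u=\bar v/R$.

Suppose $v(x_n,t_n)\to\infty$ and $x_n\to x$. By (T) and the monotonicity in time, $x$ is in the closure of an open interval of length $\pi$ on which $v\to\infty$. Hence $v$ is locally bounded off $\B$, and $\B$ is either the circle or a finite nonempty union of closed intervals. Also $\rho=v^{1-p}$ converges boundedly to a function $\rho_T\ge0$, which vanishes a.e.\ on $\B$ and is positive off $\B$. Integrating $\rho_t=-(p-1)(v_{xx}+v)$ and using (T) gives $\int^Tv_{\max}\,dt<\infty$ and $|v_x|\le Cv_{\max}$.

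Fix a component of $\B$ and lift it to $I=[a,b]\subset\R$, or to $I=\R$ if $\B=S^1_m$. Let $h_T$ be the solution of $h_T''+h_T=\rho_T$ that vanishes on $I$, and put
\[
h=h_T+(p-1)\int_t^Tv\,dt,\qquad H=R^{p-1}h .
\]
Then $h$ is the support function of the moving curve $(h+ih_x)e^{ix}$, with the singular point as origin. Since $h_T\ge0$ on $[a-\pi,b+\pi]$, on that interval we have
\begin{equation}\label{H}
H_{xx}+H=u^{1-p},\qquad H_\tau=(p-1)(H-u),\qquad \bar u\le CH .
\end{equation}
In particular $|H_\tau|\le CH$ and $H_{xx}+H\ge cH^{1-p}$ there. If $I\ne\R$, fix a small $r_0>0$, apply (T) to $\bar v$ at $a$ and $b$, and integrate in time. This gives
\begin{equation}\label{end}
H(b)\cos r_0+H_x(b)\sin r_0\le C/R,\qquad H(a)\cos r_0-H_x(a)\sin r_0\le C/R .
\end{equation}

For $\xi\in I$ and $x=\xi+\phi$, put $X=h\cos\phi-h_x\sin\phi$ and $Y=h\sin\phi+h_x\cos\phi$. Then $X_\phi=-\rho\sin\phi$, $Y_\phi=\rho\cos\phi$, and $X<0$ at $\phi=\pm\pi$. So $X\ge0$ exactly on an interval $[\phi_-,\phi_+]\subset(-\pi,\pi)$, and $h>0$ gives $Y(\phi_-)<0<Y(\phi_+)$. This arc and the line $X=0$ bound a convex set, the \textbf{cap} in direction $\xi$. It shrinks as $t$ increases, and its area tends to $0$ because $h(\xi,t)\to0$. Define
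\[
\eps(L)=L^{-pd},\qquad
\delta(L)=\begin{cases}L^{-p},&p<3,\\ L^{-3}\log L,&p=3,\\ \eps(L),&p>3.\end{cases}
\]

\begin{lemma}[size of a cap]\label{cap}
Let $\xi\in I$ and $H_x(\xi,\tau)=0$, and let $L=H(\xi,\tau)$ be large. Put $W=L\delta(L)$. Then the cap, dilated by $R^{p-1}$, has extent $\asymp W$ in the $Y$-direction. Moreover $\phi_\pm=\pm\pi/2+O(W^{p/2})$, $u(\xi,\tau)\asymp L$, and
\begin{equation}\label{cos}
u(\xi+\phi,\tau)=u(\xi,\tau)\cos\phi+O(W)\qquad\text{for }|\phi|\le\pi/2-C\delta(L).
\end{equation}
On the rest of $[\phi_-,\phi_+]$ we have $H=O(W)$.
\end{lemma}

\begin{proof}
Multiply lengths by $R^{p-1}$ and time by $R^p$, with $R$ frozen at the given time. The flow is unchanged, and the remaining time is $1/p$. Let $w$ be the extent in question, $e=\min(w/L,1)$, and $\Omega(e)=\int_0^1(r+e)^{2-p}dr$. The cap contains $[0,L]\times\{0\}$, so its area is at least $Lw/2$.

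From this time on, its arc satisfies $\int\rho(|\cos\phi|+e)\,d\phi\le6w$. By H\"older's inequality, the area decreases at the rate
\[
(p-1)\int\rho^{\frac{p-2}{p-1}}d\phi\le Cw^{\frac{p-2}{p-1}}\Omega(e)^{\frac1{p-1}} .
\]
The area must vanish at the end, so $L^pe\le C\Omega(e)$. As $L^p\delta\asymp\Omega(\delta)$, we get $e\le C\delta$ and $w=eL$.

On the arc, $L\cos\phi\le H\le L(\cos\phi)_++w$, and $H\le w$ at $\phi_\pm$. Hence $\phi_1=\min(\pi/2,\phi_+,-\phi_-)$ satisfies $\cos\phi_1\le e$, and $\bar u(\xi\pm\phi_1)\le Cw$. Now (T) and (I) give $\bar u=\bar u(\xi)\cos\phi+O(w)$ for $|\phi|\le\phi_1$. Also $M/R\le Cw$, so \eqref{cos} follows.

Write $\bar u(\xi)=\eta L$, so that $\eta\le C$. From $w\ge\int_0^{\phi_1}u^{1-p}\cos\phi\,d\phi$ we obtain
\[
C\Omega(e)\ge L^pe\ge c\int_e^1(\eta r+Ce)^{1-p}r\,dr .
\]
The last integral is at least $c\Omega(e)$, and its ratio to $\Omega(e)$ tends to infinity if $\eta,e\to0$. Therefore $e\asymp\delta$ and $\eta\ge c$.

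Finally, $u^{1-p}\ge cw^{1-p}$ on the part of the arc with $|\phi|\ge\pi/2$, while $\int u^{1-p}|\cos\phi|\le2w$. So $|\phi_\pm|\le\pi/2+Cw^{p/2}$. Since $\delta\le CW^{p/2}$, the proof is complete.
\end{proof}

\section{The blow-up set and the shape of the solution.}

\begin{theorem}[shape of type-two blow-up]\label{shape}
If $\B\ne S^1_m$, the blow-up is of type two. If $\B=S^1_m$ and $p\le4$, it is of type one.

For a type-two solution, each component $I$ of $\B$ is either an interval $[a,a+N\pi]$ (an \textbf{open chain}) or the circle (a \textbf{closed chain}, with $N=2m$ and a suitable angle $a$). Put
\[
\xi_j=a+(j-\tfrac12)\pi,\qquad A_j(t)=v(\xi_j,t),\qquad 1\le j\le N .
\]
As $t\to T$, we have $A_j/R\to\infty$ and $v(\xi_j+\phi,t)/A_j\to\cos\phi$ in $C^\infty_{\rm loc}(-\pi/2,\pi/2)$. Uniformly near $I$,
\[
v=\sum_jA_j\Phi(x-\xi_j)+o(\max_jA_j).
\]
\end{theorem}

\begin{lemma}[chain of caps]\label{chain}
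Consider any sequence of times along which $\max_IH\to\infty$. Then $H$ has consecutive critical points $x_0<\hat\xi_1<x_1<\dots<\hat\xi_N<x_N$ with $L_j=H(\hat\xi_j)\to\infty$. With $W_j=L_j\delta(L_j)$, for $i=j-1,j$ we have
\[
|x_i-\hat\xi_j|=\pi/2+O(W_j^{p/2}),\qquad H(x_i)\le CW_j,\qquad L_j\ge cH(x_i)^{1-p/2}.
\]
If $I=\R$, then $N=2m$ and $x_N=x_0+2m\pi$. Otherwise $x_0\to a$, $x_N\to b$ and $b-a=N\pi$. If $p>3$, then with $L=L_1$ and $\eps=\eps(L)$,
\begin{equation}\label{size}
L_j\asymp L,\qquad x_j=x_0+j\pi+O(\eps),\qquad H\asymp u\asymp L\big(|\sin(x-x_0)|+\eps\big)\ \text{ on }I,
\end{equation}
and $x_0=a+O(\eps)$ if $I\ne\R$.
\end{lemma}

\begin{proof}
By \eqref{end}, the maximum of $H$ on $I$ is attained at a critical point. Let $\xi\in I$ be any critical point with a large value $L$. By \eqref{cos}, $H_{xx}<0$ for $|x-\xi|\le\pi/4$.

At $\xi+\phi_+$, both $H$ and $H_x$ are $O(W)$. Since $H_{xx}\ge cH^{1-p}$ where $H$ is small, there is a local minimum $x_*$ within distance $O(W^p)$ of this point, with $H_*=H(x_*)\le CW$. On each side of $x_*$, the function $H$ reaches $2H_*$ within distance $O(H_*^{p/2})$, at a point $x'$ where $|H_x|\ge cH_*^{1-p/2}$.

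From $x'$ to the next critical point, $H^2+H_x^2$ increases. That critical point is at distance at least $\pi/2-o(1)$, because $x+\arctan(H_x/H)$ is increasing while $H>0$. On the left it is therefore $\xi$. If the one on the right lies in $I$, we repeat the argument there. If not, \eqref{end} forces $b<x'$.

We argue in the same way to the left. This produces the chain, with $x_0\le a+CW_1^{p/2}$ and $x_N\ge b-CW_N^{p/2}$ if $I\neq\R$. By \eqref{cos}, every limit of the intervals $[x_{j-1},x_j]$ lies in $\B$. Hence $x_0\to a$ and $x_N\to b$.

Let $p>3$. Then $W_j^{1-p/2}=L_j$ and $W_j^{p/2}=\eps(L_j)$, which gives the claims about $L_j$ and $x_j$. Integrating \eqref{H} and using \eqref{end} gives $\int_Iu^{1-p}\le CL$. Also $|H_x|+|u_x|\le CL$ on $I$. Together these bounds imply $u\ge cL\eps$ on $I$. The rest of \eqref{size} follows from \eqref{cos} and $u\le CH$.
\end{proof}

\begin{lemma}\label{grow}
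If $I\ne\R$, then $\max_IH\to\infty$.
\end{lemma}

\begin{proof}
Suppose $H\le C$ on $I$ at times $\tau_n\to\infty$. By (I) and (T), $u(\cdot,\tau_n)$ is uniformly Lipschitz near $I$. It tends to zero just to the right of $b$, hence also at $b$. So $\int_Iu^{1-p}\to\infty$. But this integral equals $H_x(b)-H_x(a)+\int_IH$, which is bounded above by \eqref{end}.
\end{proof}

\begin{lemma}[collapse to a point]\label{point}
Let $I=\R$. If $p\le4$, the blow-up is of type one. If $p>4$ and it is of type two, then $L=\max H$ satisfies $L(\tau')\ge ce^{c(\tau'-\tau)}L(\tau)$ for $\tau'\ge\tau$, and $x_0=a+O(\eps(L))$ modulo $\pi$ for a fixed $a$.
\end{lemma}

\begin{proof}
With integrals over $S^1_m$, let $J=\frac12\int Hu^{1-p}+d\int H^{2-p}$. Then
\[
J_\tau=(p-1)\int(u^{1-p}-H^{1-p})(H-u)\ge0,\qquad 0<J\asymp\int Hu^{1-p}\le CL^2 .
\]
The integral $\int Hu^{1-p}$ is twice the area swept out by the position vector. So $J\le C\sum L_jW_j$ when $L$ is large. If $p<4$, this tends to $0$ as $L\to\infty$. Since $J$ increases, $H$ and $u$ are bounded.

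\emph{The case $p>4$.} By \eqref{size}, $J\asymp L^{(p-4)d}$ when $L$ is large. So for a type-two solution $J\to\infty$, and hence $L\to\infty$. Put $\phi=x-x_0$ and $Z=H\cos2\phi-H_x\sin2\phi$. Integration by parts and \eqref{size} give $|Z|\le CH$ and
\[
\int(H^{1-p}-u^{1-p})Z=(p-4)d\int H^{2-p}\cos2\phi\ge cJ .
\]
By the Cauchy--Schwarz inequality the left side is at most $C(JJ_\tau)^{1/2}$. Hence $J_\tau\ge cJ$, which gives the growth of $L$. By \eqref{size} and $|H_\tau|\le CH$, the point $x_0$ moves by $O(\eps)$ in unit time, modulo $\pi$. Summing gives the last claim.

\emph{The case $p=4$.} The flow, $J$, $u/H$ and $\psi$ are invariant under $SL_2(\R)$. By Lemmas \ref{cap} and \ref{chain}, the rescaled curve lies in a rectangle of size $CL\times CL^{-1}$ about the origin. So at any time we can apply an element of $SL_2(\R)$ to make $H\le C$ on a unit time interval.

Then $u\le C$, $\int u^{-3}=\int H\le C$, and $u_{xx}+u\ge-Cu^{-3}$. So $u$ is uniformly Lipschitz and bounded below, and all its derivatives are bounded. Thus $J$ is bounded, and every normalized limit solves $H''+H=H^{-3}$. It is therefore a centred ellipse in the orbit of $H\equiv1$.

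The kernel of the linearization $\partial_x^2+4$ is the tangent space of this orbit. Normalizing so that $H-1$ is small and orthogonal to the kernel, we get
\[
J(\infty)-J\le C\|H_{xx}+H-H^{-3}\|_{L^2}^2\le CJ_\tau .
\]
So $J$ converges exponentially. By interpolation, $\sup|u/H-1|$ decays exponentially. Since $(\log H)_\tau=3(1-u/H)$, the original $H$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
By Lemmas \ref{grow} and \ref{point}, it remains to treat a type-two solution, and for it Lemma \ref{chain} applies at all late times. Moreover $\hat\xi_j\to\xi_j$. The uniform statement follows from \eqref{cos}, with (I) used on $[a-r_0,x_0]$ and $[x_N,b+r_0]$.

On a time interval $[t-A_j(t)^{-p},t]$, the variable $\tau$ changes by $o(1)$. So $v\asymp A_j(t)$ there, on compact subsets of $|x-\xi_j|<\pi/2$. Interior parabolic estimates give smooth convergence.
\end{proof}

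\section{Sheets and the fast diffusion equation.}

From now on we fix a chain. Put $l_j=h(\xi_j,t)$, and redefine $L_j=R^{p-1}l_j$, which changes it by a factor $1+o(1)$. Let $l_*$ and $L_*$ be the minima over $1\le j\le N$, and let $\eps_*=\eps(L_*)$. Then
\[
l_j'=-(p-1)A_j,\qquad A_j\asymp RL_j,\qquad |dL_j/d\tau|\le CL_j .
\]
The point with angle $\xi_j$, $1\le j\le N$, is the $j$-th \textbf{tip}. The arc $\xi_j<x<\xi_{j+1}$, $0\le j\le N$, is the $j$-th \textbf{sheet}. For a closed chain the indices are cyclic. For an open chain $l_0,l_{N+1}\ge c$.

On the $j$-th sheet put
\[
\phi=x-a-j\pi,\qquad X=h\sin\phi+h_x\cos\phi,\qquad y=h_x\sin\phi-h\cos\phi .
\]
The sheet is a convex graph $y=y_j(X,t)$ over $(-l_j,l_{j+1})$, with slope $q=\tan\phi$. With $V=v/\cos\phi$ and $g=\cos^{4-p}\phi$, we have
\begin{equation}\label{graph}
y_t=(p-1)V,\qquad gq_X=V^{p-1},\qquad q_t=(p-1)V_X,\qquad V^{p-2}V_t=(gV_X)_X .
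\end{equation}
A \emph{middle region} is a set $\{|X|\le Kl_*,\ -(1-\eta)l_j\le X\le(1-\eta)l_{j+1}\}$ with $K,\eta>0$ fixed.

\begin{lemma}[estimates on a sheet]\label{sheet}
On a middle region, $\phi\to0$ uniformly and $V\asymp V(0,t)$. Also
\[
|V_X(0,t)|\le CV(0,t)/\min(l_j,l_{j+1})+CV(0,t)^{p-1}.
\]
If the right end of the sheet is a tip, then $v^{2-p}\le CA_{j+1}(l_{j+1}-X)+CA_{j+1}^{2-p}$ where $\phi\ge-\pi/4$. The symmetric bound holds at a left tip.
\end{lemma}

\begin{proof}
By Theorem \ref{shape}, the arc $|x-\xi_i|\le\pi/2-\eta$ has length $O(A_i^{1-p})=o(l_i)$. At the outer ends of an open chain, $|X|$ stays away from $0$ for fixed $\phi\ne0$. Hence $\phi\to0$ on middle regions.

For $\bar V=\bar v/\cos\phi$ we compute
\[
(\bar V^{2-p})_X=-(p-2)(\bar v_x\cos\phi+\bar v\sin\phi)\,(v/\bar v)^{p-1}\cos^{p-4}\phi .
\]
The expression $\bar v_x\cos\phi+\bar v\sin\phi$ increases with $\phi$. So on $|\phi|\le\pi/4$, the positive function $\bar V^{2-p}$ is concave in a variable that is bi-Lipschitz to $X$. This gives the bounds on $V$ and $V_X$.

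The derivative of $v^{2-p}$ in arc length is $(2-p)v_x$. By (T) with step $\pi/3$, we have $v_x\le CA_{j+1}$ for $-\pi/4\le\phi\le\pi/2$. Integrating from the tip gives the last claim.
\end{proof}

Given $t_n\to T$, we \textbf{rescale} as follows, with $R,L_*,\eps_*$ evaluated at $t_n$. The new time is $s=R^p(t-T)<0$. We measure $X,l_j$ in units of $R^{1-p}L_*$, and $A_j$ in units of $RL_*$. We measure $v,V$ in units of $RL_*\eps_*$, and $q$ and angles in units of $\eps_*$. The equations \eqref{graph} keep their form.

Along a subsequence, each $l_j(s)$ tends either to $\infty$ or to a continuous, strictly decreasing function. Suppose that on every sheet
\begin{equation}\label{node}
V(0,t)\le CRL_*\eps_* .
\end{equation}
Consider a sheet with at least one finite end in the limit. By Lemma \ref{sheet}, $V$ is locally bounded above and below, and $g\to1$. By interior estimates, a subsequence converges in $C^{2,1}_{\rm loc}$ to a positive solution of
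\begin{equation}\label{FDE}
V_s=V^{2-p}V_{XX},\qquad X\in D(s)=(-l_j(s),l_{j+1}(s)),\quad s<0,
\end{equation}
which tends to infinity at the finite ends. The identity $V_t=\psi V+(p-1)V_X^2/q_X$ shows that in the limit $V_s\ge0$ and $V^{2-p}$ is concave.

We call such a solution \emph{admissible} if there is $r(s)$ with $r^2/|s|\to\infty$ and $\sup_{|X|\le r(s)}V\to0$ as $s\to-\infty$. Admissibility is preserved by translations in $X$ and by the scalings
\begin{equation}\label{group}
V\mapsto\kappa V(\mu X,\kappa^{2-p}\mu^2s),\qquad \kappa,\mu>0 .
\end{equation}

\begin{lemma}[comparison without initial data]\label{comp}
If $V,\tilde V$ are admissible and $D(s)\subset\tilde D(s)$ for all $s\le s_0$, then $V\ge\tilde V$ for $s\le s_0$.
\end{lemma}

\begin{proof}
Take $s_1\ll s_0$, let $r=\tilde r(s_1)$, and let $\eta=\sup_{|X|\le r}\tilde V(\cdot,s_1)$. The functions
\[
z_\pm=\big[2pd\,(s-s_1)(r\pm X)^{-2}\big]^d
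\]
solve $z^{p-2}z_s=z_{XX}$. A sum of nonnegative solutions that are nondecreasing in time is a supersolution.

So $V+z_++z_-+\eta$ is a supersolution on $D(s)\cap(-r,r)$, and it is infinite on the lateral boundary. For $\sigma>0$, the solution $\tilde V(X,s-\sigma)$ is bounded on this region and is at most $\eta$ at $s=s_1$. It therefore lies below the supersolution. Let $\sigma\to0$ and $s_1\to-\infty$.
\end{proof}

\section{The blow-up rate for $2<p\le3$.}

The constants in this section come from the ODE
\begin{equation}\label{ode}
U'=XU^{p-1}+c,\qquad U>0 .
\end{equation}

\begin{lemma}\label{F}
Let $\Lambda,\Lambda'\in(0,\infty]$, not both infinite. There is exactly one $c=F(\Lambda^{-p},\Lambda'^{-p})$ for which \eqref{ode} has a solution on $(-\Lambda,\Lambda')$ that is infinite at the finite ends. With $F(0,0)=0$, the function $F$ is continuous, antisymmetric, homogeneous of degree $d$, and strictly increasing in its second argument.

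For $z\in[0,\infty)^N$, with $z_0=z_{N+1}=0$, put $\mathcal F_j(z)=F(z_j,z_{j+1})-F(z_{j-1},z_j)$. There are $\lambda>0$ and $e_j>0$ with $\sum e_j=1$ and $\mathcal F(e)=-\lambda e$.
\end{lemma}

\begin{proof}
The function $P=U^{2-p}$ solves $P'=-(p-2)(X+cP^{1+d})$. Start from $P(1)=0$ and continue to the left. The solution increases strictly with $c$, and for $c=0$ it returns to zero at $X=-1$.

For $c\ge0$, returning to zero and blowing up are both open conditions, and the second holds for large $c$. At most one $c$ gives a global positive solution, because the difference $\Delta>0$ of two such solutions would satisfy $-\Delta'\ge c'\Delta^{1+d}$ with $c'>0$ and would blow up. So the return point $-\Lambda$ moves continuously and strictly monotonically from $-1$ to $-\infty$ as $c$ runs through an interval $[0,c_*]$. Reflection, scaling and the same comparison for $c<0$ give the claims about $F$.

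The field $\mathcal F(z)-(\sum_j\mathcal F_j(z))z$ points into the simplex $\sum z_j=1$, so it has a zero $e$ by Brouwer's theorem. If $e_j=0$ next to a positive entry, then $\mathcal F_j(e)>0$, which is impossible. So all $e_j>0$, and $\lambda=F(0,e_1)+F(0,e_N)>0$.
\end{proof}

The pair $(\lambda,e)$ is unique, as Step 5 below shows. For $p=3$, the solution on $(-\infty,1)$ is $U=c\varphi/\varphi'$, with $\varphi(X)=\mathrm{Ai}(-c^{1/3}X)$ and $c=|a_1'|^3$. So $\lambda=2|a_1'|^3$ when $p=3$ and $N=1$.

\begin{theorem}[blow-up rate for $2<p\le3$]\label{low}
In a chain with $N$ tips, $A_i/A_j\to(e_j/e_i)^{1/p}$. If $2<p<3$ and $\omega=\int_0^\pi\sin^{2-p}x\,dx$, then
\[
A_j\sim e_j^{-1/p}\,R\left(\frac{(p-1)(3-p)\lambda}{(p-2)\,\omega}\log R\right)^{\frac{p-2}{p(3-p)}} .
\]
If $p=3$, then $\log(A_j/R)\sim\frac13\sqrt{2\lambda\log R}$.
\end{theorem}

\begin{proof}
The chain is open by Theorem \ref{shape}. In this range of $p$ we have $\eps(L)=o(\delta(L))$. Put
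\[
u_j=A_j/R,\qquad \delta_*=\delta(L_*),\qquad W_*=L_*\delta_* .
\]
Except in Step 3, lengths are multiplied by $R^{p-1}$. The cap in direction $\xi_j$ has thickness
\[
G_j(X)=-y_{j-1}(X)-y_j(-X),\qquad 0\le X\le L_j .
\]
This function is concave and nonnegative. Its slope at $0$ is $\vartheta_j=q_j-q_{j-1}$, where $q_j$ is the slope of the $j$-th sheet at $X=0$.

\emph{Step 1: the thickness.} Put $\omega=6\log L_j$ if $p=3$. We claim that for each fixed $0<\eta\le1/2$,
\begin{equation}\label{thick}
G_j\le CW_j,\qquad G_j((1-\eta)L_j)=\omega u_j^{1-p}+(O(\eta)+o(1))W_j .
\end{equation}
Up to a factor $1+o(1)$, $G_j(X)$ is the integral of $u^{1-p}\cos(x-\hat\xi_j)$ over the arc cut off at $X$. By \eqref{cos}, the part $|x-\hat\xi_j|\le\pi/2-K\delta(L_j)$, with $K$ large and fixed, contributes $(1+o(1))\omega u_j^{1-p}\asymp W_j$. This part has length $O(L_j^{1-p}\delta^{2-p})=o(L_j)$.

On the rest of the arc, $\cos(x-\hat\xi_j)\le C\delta$, and the length is $O(L_j)$. This gives the first claim. If $X=(1-\eta)L_j$, the length is $(O(\eta)+o(1))L_j$. In that case also $|\cos(x-\hat\xi_j)|\le C\delta$, because the cap of Lemma \ref{cap} is convex and has extent $O(W_j)$. This gives the second claim.

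\emph{Step 2: $L_j$ grows subexponentially.} Fix $\sigma>0$, freeze the units at time $\tau$, and write $L=L_j(\tau)$ and $\delta=\delta(L)$. At time $\tau+\sigma$ the tip is at $X=l$, where $c_\sigma L\le l\le L$.

On $E=[l/4,l/2]$, concavity and \eqref{thick} give $G_j\ge c\delta l$ at the first time, and $G_j\le C\delta(L_j(\tau+\sigma))\,l$ at the second. In between, concavity gives $\int_E|G_{j,XX}|\le C_\sigma\delta$. By \eqref{graph}, $|G_{j,t}|\le C|G_{j,XX}|^\alpha$. So $\int_EG_j$ decreases by at most
\[
C_\sigma\delta^\alpha L^{1-\alpha}=o(L^2\delta).
\]
Hence $L_j(\tau+\sigma)\le CL_j(\tau)$ for $\tau\ge\tau(\sigma)$, with $C$ independent of $\sigma$. Consequently, for every $\eta>0$,
\begin{equation}\label{subexp}
L_*(\tau')\le C_\eta e^{\eta(\tau'-\tau)}L_*(\tau),\qquad\tau'\ge\tau .
\end{equation}

\emph{Step 3: proof of \eqref{node}.} Use the original variables. Let $\chi=(1-4X^2/l_*^2)_+$, which decreases in time, and let $Z=\int\chi^{2pd}V^p\,dX$. Multiply the last equation of \eqref{graph} by $\chi^{2pd}V$ and integrate. We get
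\[
Z'\le Cl_*^{-2}\int\chi^{4d}V^2\,dX\le Cl_*^{-1-2/p}Z^{2/p}.
\]
By \eqref{subexp},
\[
Z^{1-2/p}\le C+C\int^\tau R^{1-2/p}L_*^{-1-2/p}\,d\tau\le CR^{1-2/p}L_*^{-1-2/p}.
\]
Lemma \ref{sheet} gives $V(0,t)^p\le CZ/l_*$, and \eqref{node} follows. By Lemma \ref{sheet} and \eqref{graph}, we now have, on middle regions,
\begin{equation}\label{flat}
G_j(X)=G_j(0)+\vartheta_jX+O(L_*\eps_*),\qquad
\Big|\frac{dq_j}{d\tau}\Big|\le\frac{C\eps_*L_*}{\min(L_j,L_{j+1})}+o(\eps_*).
\end{equation}

\emph{Step 4: slow variation.} Let $Y=-\sum_jy_j(0)>0$ and $\Theta=\sum_j|\vartheta_j|$. By \eqref{thick} and \eqref{flat},
\[
Y\le CW_*,\qquad\Theta\le C\delta_*,\qquad W_*\le C(Y+\Theta L_*).
\]
Also $Y_\tau=(p-1)Y+o(W_*)$ and $\Theta_\tau=o(\delta_*)$. Define $w$ by $w(\delta(L))=L\delta(L)$, so that $rw'(r)\asymp w(r)$. Then $W_*\asymp Y+w(\Theta)$.

Fix $\eta>0$. While $Y\ge\eta w(\Theta)$, we have $(\log Y)_\tau=p-1+o(1)$. When equality holds, $(\log w(\Theta))_\tau=o(1)$. So if this inequality held at one late time, it would persist and force $Y\to\infty$. This contradicts $Y\le CW_*$. Hence $Y=o(W_*)$ and $\Theta\asymp\delta_*$.

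Take any sequence $\tau_n\to\infty$ and pass to a subsequence. If $L_j/L_*\to\infty$, then \eqref{thick} and \eqref{flat} give $\vartheta_j=o(\delta_*)$.

If $L_j/L_*$ is bounded, they give $\vartheta_jL_j\sim\omega u_j^{1-p}$, locally uniformly in $\tau-\tau_n$. Moreover $\vartheta_j(\tau_n+\sigma)/\vartheta_j(\tau_n)\to1$. Since $dL_j/d\tau=(p-1)(L_j-u_j)$, the functions $L_j(\tau_n+\sigma)(\vartheta_j/\omega)^{1/p}(\tau_n)$ subconverge to a solution of
\[
f'=(p-1)(f-f^{-\alpha})\qquad\text{on }\R .
\]
This solution is bounded away from $0$ and $\infty$, because $u_j\asymp L_j$. The equilibrium is repelling, so $f\equiv1$.

Thus $u_j\sim L_j$, and $L_j(\tau_n+\sigma)/L_*(\tau_n)$ tends to a constant $\Lambda_j\in[1,\infty]$. From now on take $\omega=6\log L_*$ if $p=3$. With $z_j=L_j^{-p}$, we have shown that
\begin{equation}\label{gap}
\vartheta_j=\omega z_j+o(\delta_*).
\end{equation}

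\emph{Step 5: the reduced system.} Put $\Lambda_0=\Lambda_{N+1}=\infty$ and $\mathsf R=(p|s|)^{-1/p}$. If one end of the $j$-th sheet is finite, its limit has domain $\mathsf R^{1-p}(-\Lambda_j,\Lambda_{j+1})$. It is admissible by \eqref{node}.

By Lemma \ref{comp}, the limit is invariant under \eqref{group} with $\mu=\kappa^{p-1}$. So $V=\mathsf RU(\mathsf R^{p-1}X)$, and \eqref{FDE} integrates to \eqref{ode}. Hence $V_X(0,-1/p)=F(\Lambda_j^{-p},\Lambda_{j+1}^{-p})$. If both ends are infinite, we use \eqref{flat} instead. In all cases,
\[
\frac{d\vartheta}{d\tau}=(p-1)\mathcal F(z)+o(|z|^d),\qquad |z|=\sum z_j .
\]

Let $|\vartheta|=\sum\vartheta_j$, which is positive at late times by \eqref{gap}. Introduce the time $\sigma$ by $d\sigma=(p-1)\omega^{-d}|\vartheta|^{d-1}d\tau$. It tends to infinity because $|\vartheta|\to0$. Normalized time translates of $\vartheta$ subconverge to nonnegative solutions of $\zeta'=|\zeta|^{1-d}\mathcal F(\zeta)$ on $\R$.

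Let $\zeta_-$ and $\zeta_+$ be the minimum and maximum of $\zeta_j/e_j$. Since $\mathcal F_j$ increases strictly in the neighbouring entries, for almost every time
\[
\zeta_+'\le-\lambda|\zeta|^{1-d}\zeta_+^d,\qquad \zeta_-'\ge-\lambda|\zeta|^{1-d}\zeta_-^d .
\]
If $\zeta_-<\zeta_+$, the second inequality is strict, because some minimizing index has a neighbour that is not minimizing. As $d\ge1$, the ratio $\zeta_-/\zeta_+$ increases strictly while it is below $1$. This also proves that $e$ is unique.

Choose the translates so that the corresponding ratio for $\vartheta$ tends to its lower limit. Then $\zeta_-/\zeta_+$ has a global minimum at $\sigma=0$, so this minimum is $1$. Therefore $z/|z|\to e$, and
\[
\frac{d|\vartheta|}{d\tau}\sim-(p-1)\lambda\,(|\vartheta|/\omega)^d .
\]
For $p<3$ we integrate and use $u_j\sim(e_j|\vartheta|/\omega)^{-1/p}$. For $p=3$, the quantity $\ell=-\log|\vartheta|\sim3\log L_*\sim\omega/2$ satisfies $\ell\ell'\to\lambda$. Both formulas follow.
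\end{proof}

\section{The blow-up rate for $p>3$.}

\begin{theorem}[blow-up rate for $p>3$]\label{high}
In every chain, $A_j\sim Cc_j(T-t)^{-\gamma}$, where $1/p<\gamma<1/2$ and $C,c_j>0$. For open chains, $\gamma$ and the $c_j$ depend only on $p$ and $N$, and $\gamma$ is strictly smaller for a longer chain. For closed chains, $c_j=1$ and $\gamma$ depends only on $p$.
\end{theorem}

The exponent is the unique one for which the ODE problem of Section 6.3 has a solution.

\subsection{Limit chains.}

We may take $x_0=a$ in \eqref{size}. On each sheet, the point $X=0$ has angle $\phi=O(\eps_*)$. So \eqref{size}, (I) and Lemma \ref{sheet} give $V(0,t)\asymp RL_*\eps_*$. All rescaled $l_j$, $1\le j\le N$, have finite limits, with $l_j\asymp|s|A_j$. In particular $l_j(0-)=0$. Every limit sheet satisfies, for all $s<0$,
\begin{equation}\label{bounds}
V(0,s)\asymp(|s|/l_1^2)^d,\qquad |q(0,s)|\le C(|s|^{p-1}/l_1^p)^d .
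\end{equation}

\emph{Limit sheets are admissible.} By \eqref{bounds} and Lemma \ref{sheet}, it suffices to show that $V(0,s)\to0$ as $s\to-\infty$. Otherwise $V(\mu X,\mu^2s)$ subconverges, as $\mu\to\infty$, to a solution that is constant on $X=0$ and infinite at a tip. The strong maximum principle for $V_s\ge0$ gives $V_{XX}=0$, a contradiction.

In the rescaled angle $\theta$, which equals $q$ in the limit, the $j$-th sheet becomes a function $v_j(\theta,s)$. It is convex in $\theta$ and solves $v_s=v^pv_{\theta\theta}$, with $X_\theta=v^{1-p}$. For an open chain, $v_0$ now denotes the first of these functions.

\begin{lemma}[matching at a tip]\label{tip}
In the rescaled solutions, $\psi=v_s/v$ is bounded near each tip, locally uniformly in $s$. The rescaled $A_j$ subconverge locally uniformly. In the limit there are continuous functions $B_j(s)$ such that
\begin{equation}\label{match}
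\begin{aligned}
v_{j-1}&=A_j\theta+B_j+O(\theta^{3-p})&&(\theta\to+\infty),\\
v_j&=-A_j\theta-B_j+O(|\theta|^{3-p})&&(\theta\to-\infty).
\end{aligned}
\end{equation}
These expansions may be differentiated once in $\theta$.
\end{lemma}

\begin{proof}
Write $\eps$ for the unit of angle. The $j$-th bump is $\Sigma=[1,\pi/\eps-1]$ in the variable $\theta=(x-a-(j-1)\pi)/\eps$. On $\Sigma$ we have $v_s=v^p(v_{\theta\theta}+\eps^2v)$ and $v\asymp\eps^{-1}\sin\eps\theta$. All derivatives are bounded at the endpoints, by interior estimates. The integrals of $v^{2-p}$ and $v^{-2}$ over $\Sigma$ are bounded.

Put $m_i=\int_\Sigma\psi^iv^{2-p}$ and $E=\int_\Sigma v^2\psi_\theta^2$. By \eqref{psi},
\[
m_0''=-2(p-2)m_2+O(1),\qquad m_2'=-2E+(p+2)m_3+O(1),\qquad \sup_\Sigma|\psi|\le C+CE^{1/2}.
\]
The first identity bounds $\int m_2\,ds$ locally. The other two give $m_2'+E\le C(1+m_2)^2$. By Gronwall's inequality, $m_2$ and $\int E\,ds$ are locally bounded, and hence so is $\int\sup\psi^2\,ds$. The maximum principle in \eqref{psi} now bounds $\psi$.

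Thus $|v_{\theta\theta}+\eps^2v|\le Cv^{1-p}$. The sinusoid tangent to $v$ at the centre of $\Sigma$ has the form $A_j\eps^{-1}\sin\eps\theta+B_j\cos\eps\theta$. At distance $r$ from the nearer of $0$ and $\pi/\eps$, it differs from $v$ by $O(r^{3-p})$, and its derivative differs from $v_\theta$ by $O(r^{2-p})$. Passing to the limit near both ends proves the lemma.
\end{proof}

We call these limits, and their images under \eqref{group}, \textbf{limit chains}. The scalings \eqref{group} act by $A_j(s)\mapsto\kappa_1A_j(\kappa_2s)$, with $\kappa_1,\kappa_2>0$ arbitrary. By a diagonal argument, normalized limits of limit chains are again limit chains.

\subsection{A rigidity lemma.}

\begin{lemma}\label{rigid}
Consider two limit chains of the same length, both open or both closed. Suppose that $A_i\le\tilde A_i$ for all $i$ and all $s<0$, and that $A_j(s_0)=\tilde A_j(s_0)$ for some $j$ and $s_0$. Then $A_i=\tilde A_i$ for all $i$ and all $s\le s_0$.
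\end{lemma}

\begin{proof}
Take either sheet adjacent to the $j$-th tip. Translate $\tilde V$ in $X$ so that the two tips coincide at time $s_0$. Since $l_i\le\tilde l_i$ and $|l_i'|\le|\tilde l_i'|$, the translated domain contains $D(s)$ for all $s\le s_0$. So $V\ge\tilde V$ by Lemma \ref{comp}. By the strong maximum principle, either $V>\tilde V$ at time $s_0$, or the two sheets coincide for all $s\le s_0$.

Shift $\theta$ so that $B_j(s_0)=\tilde B_j(s_0)$, and let $f=v-\tilde v$ on the two sheets. We use three facts near the tip, that is, for large $|\theta|$.

(a) \emph{At a time when $A_j=\tilde A_j$, $B_j=\tilde B_j$ and the tips coincide, $V\ge\tilde V$ implies $f\ge0$. A strict inequality implies $f>0$.}

Say $\theta>0$. Let $\theta(w)$ be the angle, and $r(w)$ the distance in $X$ to the tip, at which $v=w$. Put $\Delta=\tilde\theta-\theta$ and $\varrho=r-\tilde r\ge0$. Then $\varrho'=w^{1-p}\Delta'$, and $\Delta,\varrho\to0$ as $w\to\infty$. Integrating by parts gives first $\varrho=o(w^{1-p})$, and then
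\[
\Delta(w)=w^{p-1}\varrho(w)+(p-1)\int_w^\infty w_1^{p-2}\varrho(w_1)\,dw_1\ge0 .
\]

(b) \emph{If $f\ge0$ on $|\theta|\ge\theta_0$ at one time, this persists as long as $f\ge0$ at $|\theta|=\theta_0$.}

We have $f_s=v^pf_{\theta\theta}+\mathsf cf$, where $\mathsf c\ge0$ is bounded by Lemma \ref{tip}. Put $z=1/\theta$ and $\hat f=f/|\theta|$. By \eqref{match}, the two sheets join into one continuous function $\hat f$, which is differentiable in $z$ at $z=0$. For $z\ne0$ it solves $\hat f_s=v^pz^4\hat f_{zz}+\mathsf c\hat f$.

For $\eta>0$ and $K>\sup\mathsf c$, consider $\hat f+\eta e^{Ks}(2-|z|)$, with $\theta_0\ge1$. It has no first zero at $z\neq0$, by the maximum principle. It has none at $z=0$ either, because of the concave corner there. Let $\eta\to0$.

(c) \emph{Suppose $f\ge0$ on both sheets for $s_1\le s\le s_2$, and $f>0$ on one of them for $s_1<s\le s_2$. Then $A_j(s_2)>\tilde A_j(s_2)$.}

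Increase $s_1$ slightly, and say the strict inequality holds for $\theta>0$. Since $v\asymp\theta$, the function
\[
1+(s-s_2)\theta+K\theta^{3-p}
\]
is a subsolution of $\partial_s-v^p\partial_\theta^2$ when $K$ is large. For large $\theta_0$ it is negative on $\theta\ge\theta_0$ at time $s_1$. It is also negative as $\theta\to\infty$ when $s<s_2$. So a small positive multiple of it lies below the supersolution $f$, and $\liminf_{\theta\to\infty}f(\theta,s_2)>0$. If $A_j=\tilde A_j$ at $s_2$, this means $B_j>\tilde B_j$. Then \eqref{match} makes $f$ negative on the other sheet, a contradiction.

We now finish the proof. If $V>\tilde V$ on both sheets at time $s_0$, then (a), (b), the strong maximum principle and (c) give $A_j>\tilde A_j$ just after $s_0$. This is excluded.

So one pair of sheets coincides for $s\le s_0$. On it $q-\tilde q$ is constant by \eqref{graph}, so $A_j=\tilde A_j$ and $B_j=\tilde B_j$ for $s\le s_0$. By (a), $f\ge0$ on the other sheet for all these times. If $V>\tilde V$ there at time $s_0$, then (c) gives $A_j(s_0)>\tilde A_j(s_0)$, which is false. So both pairs coincide, and the neighbouring tips have equal speeds for $s\le s_0$. Induction along the chain completes the proof.
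\end{proof}

\subsection{Self-similar chains.}

Call a limit chain \emph{self-similar} if $A_j=\ell_j|s|^{-\gamma}$ for all $j$. Put
\[
\nu=(1-2\gamma)d,\qquad\beta=(p\gamma-1)d,\qquad\text{so that}\quad p\nu+2\beta=1,\quad\nu+\beta=\gamma .
\]
By Lemma \ref{comp}, each sheet is invariant under the scalings \eqref{group} that fix the $A_j$. Then $q_s(0,s)$ is a multiple of $|s|^{\beta-1}$, and \eqref{bounds} shows that $q(0,s)$ is a multiple of $|s|^\beta$. Hence $v_j=|s|^{-\nu}f_j(\theta|s|^{-\beta})$, where the $f_j$ are convex, are matched by \eqref{match}, and solve
\begin{equation}\label{profile}
f^pf''=\nu f+\beta\theta f' .
\end{equation}
Admissibility gives $\nu>0$. We now check that $\beta>0$, so that $1/p<\gamma<1/2$, and we identify the side conditions.

For a closed chain, $\beta>0$ by Lemma \ref{point}. Comparing the chain with a rescaled shift $j\mapsto j+1$ of itself by Lemma \ref{rigid}, we find that $\ell_{j+1}/\ell_j$ is constant, hence equal to $1$. By Lemma \ref{comp}, all sheets are equal and even in $X$. So all $f_j$ equal one even function, and $B_j=0$.

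For an open chain, $V^{2-p}$ is positive and concave on a half-line on the sheet $0$, so $f_0'\ge0$. By \eqref{end}, $q(0,s)\le0$ on this sheet. Thus $f_0$ is defined on an interval $(\theta_-,\infty)$ with $\theta_-<0$, and $\int_{\theta_-}^0f_0^{1-p}=\infty$. If $\beta\le0$, then $f_0''\ge\nu f_0^{1-p}$ for $\theta<0$, which contradicts $f'_0\ge0$. So $\beta>0$.

Convexity now gives $\beta|\theta|f_0'\le\nu f_0$ for $\theta<0$. Hence $\theta_-=-\infty$, and $f_0$ is increasing on $\R$ and decays at most polynomially at $-\infty$. Symmetrically, $f_N$ is decreasing on $\R$.

\begin{lemma}[uniqueness of the profile]\label{unique}
For open self-similar chains, $N$ determines $\beta$ and the ratios $\ell_i/\ell_j$, and $\beta$ decreases strictly with $N$. All closed self-similar chains have the same $\beta$.
\end{lemma}

\begin{proof}
On each sheet put
\[
P=\theta f^{-p/2},\qquad Q=f'f^{p/2-1},\qquad n=1-\tfrac p2PQ,\qquad \Pi=\nu+\beta PQ=f^{p-1}f''\ge0 .
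\]
Then $Q$ increases with $\theta$, and
\[
\frac{dP}{dQ}=\frac nD,\qquad D=\Pi+\frac{p-2}2Q^2=D_0-\frac{2\beta}pn>0,\qquad D_0=\frac1p+\frac{p-2}2Q^2 .
\]
The variable $Q$ ranges over $\R$ on inner sheets, over $(0,\infty)$ on sheet $0$, and over $(-\infty,0)$ on sheet $N$.

For two chains with $\tilde\beta\ge\beta$, put $\kappa=2(\tilde\beta-\beta)/p$ and $\Delta=\tilde P-P$. Then
\begin{equation}\label{diff}
\Delta'=-\frac{pQ}2\,\frac{D_0+\kappa n}{D\tilde D}\,\Delta+\frac{\kappa n^2}{D\tilde D}.
\end{equation}
By \eqref{match}, on both sides of the $j$-th tip,
\[
P=Q^{-1}-\big(B_jA_j^{2d}+o(1)\big)|Q|^{-pd}\qquad(|Q|\to\infty),
\]
with $A_j,B_j$ evaluated at $s=-1$. So $|Q|^{pd}\Delta$ is continuous across tips. By \eqref{diff} it solves a linear equation whose coefficient is $O(|Q|^{-3})$ and whose source is nonnegative and integrable near tips. Thus positivity of $\Delta$ propagates along the whole chain. So does $\Delta\equiv0$, when $\kappa=0$.

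At the outer end of sheet $0$ we have $Q\downarrow0$, $P\to-\infty$, $0\le\Pi\le\nu$ and $1\le n\le C$. Moreover
\[
Q\Pi'=\Pi-\nu+\beta Q^2n/D,
\]
which is negative where $KQ^2\le\Pi\le\nu/2$, for $K$ large. So if $\Pi\ge KQ^2$ at one small value of $Q$, then $\Pi$ stays bounded below as $Q\downarrow0$. Then $P$ stays bounded, which is false. Hence $\Pi=O(Q^2)$ and $PQ\to-\nu/\beta$. The same holds at the outer end of sheet $N$.

The quantity $-\nu/\beta$ increases with $\beta$. So if $\tilde\beta>\beta$, then $\Delta>0$ at the start of the chain, and hence everywhere. If $\tilde\beta=\beta$, then $\Delta\equiv0$. Indeed, otherwise \eqref{diff} would give $|\Delta|\ge ce^{c/Q^2}$ as $Q\downarrow0$, whereas $\Delta=O(1/Q)$.

On the other hand, $\Delta<0$ near the outer end of sheet $N$ if $\tilde N>N$, and also if $\tilde N=N$ and $\tilde\beta>\beta$. This proves the claims about $\beta$. The function $P(Q)$ determines $f_j$ up to scaling, and so it determines $\ell_{j+1}/\ell_j$.

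For closed chains, $\Delta=0$ at $Q=0$. If $\tilde\beta>\beta$, then $|Q|^{pd}\Delta$ has a positive limit at the tip. This contradicts $B_j=\tilde B_j=0$.
\end{proof}

\emph{Every limit chain is self-similar.} Fix $\kappa\in(0,1)$ and define $\gamma$ by
\[
\kappa^{-\gamma}=\limsup_{t\to T}\max_j\frac{A_j(T-\kappa(T-t))}{A_j(t)} .
\]
A limit chain taken along a maximizing sequence satisfies $A_j(\kappa s)\le\kappa^{-\gamma}A_j(s)$, with equality for some $j$ at $s=-1/p$. By Lemma \ref{rigid}, equality holds for all $j$ and all $s\le-1/p$.

Rescaling about $s\to-\infty$, we obtain a limit chain for which every $|s|^\gamma A_j$ is periodic in $\log|s|$. For any $\kappa'>0$, the ratio $A_j(\kappa's)/A_j(s)$ then attains its maximum over $(j,s)$. By Lemma \ref{rigid} and periodicity, it is constant. So this chain is self-similar with exponent $\gamma$.

The same argument applies to the lower limit of the minimum over $j$, and Lemma \ref{unique} shows that the two exponents agree. As $\kappa$ was arbitrary, every limit chain is self-similar, with the same exponent and the same ratios. In particular,
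\begin{equation}\label{regvar}
\frac{A_i}{A_j}\to\frac{\ell_i}{\ell_j},\qquad -\frac{(T-t)\,l_1'}{l_1}\to1-\gamma .
\end{equation}

\subsection{Proof of Theorem \ref{high}.}

It remains to show that the second limit in \eqref{regvar} is approached exponentially fast in $\tau$. Integration then gives $l_1\sim C(T-t)^{1-\gamma}$, and the theorem follows from \eqref{regvar}.

Let $\phi=x-a$ and $E=(h\sin\phi+h_x\cos\phi)\sin\phi$, and put
\[
Z=(1-\nu)h-\beta E-(p-1)(T-t)v,\qquad Z_0=pE-2h .
\]
For $\mathcal L=\partial_t-v^p(\partial_x^2+1)$, we have $\mathcal Lv=0$, $\mathcal Lh=-pv$ and $\mathcal LE=-v(2+(p-4)\sin^2\phi)$. Therefore
\begin{equation}\label{source}
\mathcal LZ=\beta(p-4)v\sin^2\phi,\qquad\mathcal LZ_0=-p(p-4)v\sin^2\phi .
\end{equation}
Let
\[
b(\tau)=\frac Z{Z_0}(\xi_1,t)=d\Big(1-\gamma+\frac{(T-t)l_1'}{l_1}\Big).
\]
It tends to $0$, and we must show that it does so exponentially.

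With $\eps=\eps(L_1(\tau))$, define
\[
\|\zeta\|_\tau=\sup_{\mathrm{dist}(x,I)\le r_0}\frac{|\zeta(x,t)|\,e^{-\mathrm{dist}(x,I)/\eps}}{l_1(|\sin\phi|+\eps)} .
\]
Both $\|Z\|_\tau$ and $\|Z_0\|_\tau$ are bounded. Within distance $\eps$ of $I$, this follows from \eqref{size} and Section 6.3. At distance $r\ge\eps$, let $t'\le t$ be a time at which $\eps=r$. Then $h(\cdot,t)\le h(\cdot,t')\le Cl_1(t')r$ within distance $2r$ of the endpoint, so $|h_x|\le Cl_1(t')$ by (T). Finally, $l_1(t')\le Cl_1(t)(r/\eps)^C$ by \eqref{regvar}.

Put $\mathcal D(\tau)=\max_{|\sigma|\le1}\|Z-b(\tau)Z_0\|_{\tau+\sigma}$. Then $|b(\tau+\sigma)-b(\tau)|\le C\mathcal D(\tau)$ for $|\sigma|\le1$. So it suffices to prove that $\mathcal D$ decays exponentially.

Suppose that it does not. Choose $\sigma_n\ge n^2$ with $\mathcal D(\sigma_n)\ge e^{-\sigma_n/n^2}$, and let $\tau_n$ maximize $\mathcal D(\tau)e^{-|\tau-\sigma_n|/n}$. Then $\tau_n\to\infty$ and $\mathcal D_n=\mathcal D(\tau_n)=e^{-o(\tau_n)}$. The functions $\zeta_n=(Z-b(\tau_n)Z_0)/\mathcal D_n$ vanish at $(\xi_1,t_n)$ and satisfy
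\[
\max_{|\sigma|\le1}\|\zeta_n\|_{\tau_n+\sigma}=1,\qquad\|\zeta_n\|_\tau\le C(1+|\tau-\tau_n|)e^{|\tau-\tau_n|/n}.
\]
Rescale at $t_n$, measuring $\zeta_n$ in units of $R^{1-p}L_*\eps_*$. The unit of angle $\eps_n$ is at most $e^{-c\tau_n}$.

\emph{Compactness at the tips.} By \eqref{source}, $\chi=\zeta_n/v$ solves
\[
\chi_s=v^{p-2}(v^2\chi_\theta)_\theta+S,\qquad |S|\le C\mathcal D_n^{-1}\sin^2\phi .
\]
On a bump $\Sigma$ we have $\int S^2v^{2-p}\le C\eps_n^c\mathcal D_n^{-2}\to0$. Both $\chi$ and $\psi$ are bounded there. Testing with $v^{2-p}\chi$ and with $v^{2-p}\chi_s$ bounds $\sup_s\int v^2\chi_\theta^2$ and $\iint v^{2-p}\chi_s^2$, locally in time.

Consider the part of $\Sigma$ at distance at least $r$ from its ends. Across it, $\chi$ varies by $O(r^{-1/2})$, and the flux $v^2\chi_\theta$ varies by $O(r^{(3-p)/2})$ in $L^2(ds)$. So a subsequence converges uniformly across the tips. In the limit, $\chi$ and its flux are continuous across them.

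\emph{Compactness at the outer ends.} Outside $I$, within angle $r_0$ of it, the rescaled $v$ is bounded by (I), and the source in the equation for $\zeta_n$ is $o(\theta^2)$. Given $\eta>0$, choose $\sigma_0$ so large that $|\zeta_n|\le Ce^{\eta|\theta|}$ there at time $\tau_n-\sigma_0$. At the outer boundary,
\[
|\zeta_n|\le e^{C\tau_n}\le e^{\eta r_0/\eps_n}.
\]
Comparison with $Ce^{\eta|\theta|+Cs}$ preserves the bound up to time $\tau_n+1$. For small $\eta$, the supremum defining the norm therefore cannot escape to infinity. Hence the limit $\chi$ is not identically zero.

\emph{A Liouville argument.} Write $\chi=|s|\Psi(\theta|s|^{-\beta},\sigma)$, with $\sigma=-\log|s|$. On each sheet,
\[
\Psi_\sigma=\mathcal A\Psi:=\Psi+\frac{f^{p-2}}{\mathsf m}(\mathsf mf^2\Psi')',\qquad\frac{\mathsf m'}{\mathsf m}=-\beta\theta f^{-p}.
\]
We normalize $\mathsf m$ to be continuous across the tips. For a closed chain this is possible because $f$ is even. With continuity of $\Psi$ and of its flux at the tips, $\mathcal A$ is the self-adjoint operator on $L^2(\mathsf mf^{2-p}d\theta)$ associated with the form $\int\mathsf m(f^{2-p}\Psi^2-f^2\Psi'^2)$.

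At the outer ends, $\mathsf m\le Ce^{-c\theta^2}$, while $|\Psi|\le C(1+|\sigma|)e^{C|\theta|}$. So $\Psi$ has norm $O(1+|\sigma|)$ for all $\sigma\in\R$, and it has finite energy by the usual cutoff estimate. By the spectral theorem, $\Psi$ is stationary and lies in $\ker\mathcal A$.

The same kernel contains the function $\Psi_0$ obtained from $Z_0/v$. Since $\Psi$ vanishes at the first tip and $\Psi_0$ does not, they are linearly independent.

For an open chain, their Wronskian $\mathsf mf^2(\Psi\Psi_0'-\Psi_0\Psi')$ is constant along the chain. By the Cauchy--Schwarz inequality, it is integrable against $f^{-p/2}d\theta$ at an outer end. So it vanishes, which is a contradiction.

For a closed chain, let $\hat h$ be the even profile of $h$, so that $\hat h''=f^{1-p}$. Then $\Psi_0=(p\theta\hat h'-2\hat h)/f$ is even and is the same on every sheet. It has exactly one zero in $(0,\infty)$, since its numerator is increasing.

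The kernel is two-dimensional, so it also contains a nonzero solution $\Psi_1$ that is odd about $\theta=0$. The shift by one sheet sends $\Psi_1$ to $\Psi_1+\kappa\Psi_0$, and periodicity forces $\kappa=0$. Thus $\Psi_1$ vanishes at $\theta=0$ and at the tip. By Sturm's separation theorem, it has no zero in between.

The function $\hat h'/f$ also vanishes at these two points and is positive between them. It comes from the solution $h_\theta$ of the linearized equation, and it satisfies $\mathcal A(\hat h'/f)=\beta\hat h'/f$ with $\beta\ne0$. So it is orthogonal to $\Psi_1$ on this half-sheet, although both have one sign. This contradiction completes the proof. \hfill$\square$

\section{Convergence to translational self-similar solutions.}

Theorems \ref{shape}, \ref{low} and \ref{high} together give the following.

\begin{theorem}[convergence of type-two blow-up]\label{final}
Let $p>2$, let $v$ be any type-two solution of $(\clubsuit)$, and let $I$ be a component of $\B$. As $t\to T$,
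\[
\frac{v(x,t)}{\max_Iv(\cdot,t)}\longrightarrow\sum_{j=1}^Nc_j\Phi(x-\xi_j),
\]
uniformly near $I$ and in $C^\infty_{\rm loc}(I\setminus(a+\pi\mathbb Z))$. The numbers $c_j>0$, normalized by $\max c_j=1$, depend only on $p$ and $N$ for an open chain, and equal $1$ for a closed chain. If $p\ne3$, then $v/v_{\max}$ converges uniformly on all of $S^1_m$.
\end{theorem}

In geometric terms, move any tip to the origin and dilate the curve so that its curvature there is $1$. As $t\to T$, the resulting arcs converge locally smoothly to the translating curve with curvature $\cos^{1/\alpha}(x-\xi_j)$. The direction of translation is fixed. The rate of $k_{\max}$ is obtained by raising the rates above to the power $1/\alpha$.

The length of a closed curve is $\int v^{1-p}dx$, so the curve shrinks to a point exactly when $\B=S^1_m$. For $1/3\le\alpha<1$, this happens exactly when the blow-up is of type one, and then the convergence theorem of \cite{LPT} applies.

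\subsection{What remains open?}

For $p=3$ we have determined $\log(v_{\max}/R)$ only to leading order, and not $v_{\max}$ up to a constant factor. Also, our theorems describe every chain that occurs, but we have not constructed initial curves that produce an open chain with a prescribed $N\ge2$.

\begin{thebibliography}{AIU2}
\bibitem[AIU1]{AIU1} K. Anada, T. Ishiwata, T. Ushijima, Asymptotic expansions of traveling wave solutions for a quasilinear parabolic equation, Japan J. Indust. Appl. Math. 39 (2022).
\bibitem[AIU2]{AIU2} K. Anada, T. Ishiwata, T. Ushijima, Upper estimates for blow-up solutions of a quasi-linear parabolic equation, Japan J. Indust. Appl. Math. 41 (2024).
\bibitem[AN1]{AN1} B. Andrews, Evolving convex curves, Calc. Var. Partial Differential Equations 7 (1998).
\bibitem[AN2]{AN2} B. Andrews, Non-convergence and instability in the asymptotic behaviour of curves evolving by curvature, Comm. Anal. Geom. 10 (2002).
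\bibitem[ANG]{ANG} S. Angenent, On the formation of singularities in the curve shortening flow, J. Differential Geom. 33 (1991).
\bibitem[AV]{AV} S. Angenent, J. J. L. Vel\'azquez, Asymptotic shape of cusp singularities in curve shortening, Duke Math. J. 77 (1995).
\bibitem[HP]{HP} M. A. Herrero, M. Pierre, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$, Trans. Amer. Math. Soc. 291 (1985).
\bibitem[LPT]{LPT} Y.-C. Lin, C.-C. Poon, D.-H. Tsai, Contracting convex immersed closed plane curves with slow speed of curvature, Trans. Amer. Math. Soc. 364 (2012); arXiv:1009.4777.
\bibitem[P]{P} C.-C. Poon, Blowup rate of solutions of a degenerate nonlinear parabolic equation, Discrete Contin. Dyn. Syst. Ser. B 24 (2019).
\bibitem[PT]{PT} C.-C. Poon, D.-H. Tsai, On a nonlinear parabolic equation arising from anisotropic plane curve evolution, J. Differential Equations 258 (2015).
\bibitem[S]{S} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983).
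\bibitem[YW]{YW} Z.-Y. Ye, X.-L. Wang, Type-II singularities of immersed locally convex curves evolving under generalized anisotropic Gage area-preserving flows with slow curvature speeds, arXiv:2610.35064.
\end{thebibliography}

\end{document}
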